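\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Discovery potential of higgsino dark matter in the next-to-minimal
supergravity-motivated model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solving the one-loop evolution of the next-to-minimal supergravity-motivated
model at small $\lambda$ and moderate $\tan\beta$, we show that a stable,
perturbative singlet sector bounds the universal gaugino mass by a multiple of
the higgsino mass. For $\mu>0$ and $\tan\beta\simeq10$ the leading term is
$M_{1/2}\lesssim0.55\,\mu\sqrt{\tan\beta/\lambda}$. We then derive a floor on
the relic-rescaled scattering cross section of higgsino dark matter that does
not depend on its mass. For $\mu>0$, $3\le\tan\beta\le10$ and
$0.01\le\lambda\le0.1$ the tree-level floor is at least
$4\times10^{-48}\,{\rm cm}^2$, and in part of this range it exceeds the present
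LUX-ZEPLIN limit. The argument needs neither the muon anomalous magnetic moment,
nor a prediction of the Higgs mass, nor a TeV-scale prior on the soft masses.
\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry protects the weak scale, unifies the gauge couplings and supplies
a dark matter candidate. Its colored states may lie beyond the Large Hadron
Collider (LHC), so it matters whether a given model guarantees a signal
elsewhere.

The next-to-minimal supersymmetric standard model (NMSSM) generates the higgsino
mass $\mu$ from the expectation value of a singlet \cite{review}. Universal soft
terms at the unification scale, with the singlet soft mass left free, define the
next-to-minimal supergravity-motivated (NmSuGra) model. Bal\'azs and Carter
\cite{BC} found in a scan that its favored region can be covered by the LHC and a
ton-scale recoil detector. Their conclusion was conditional on the discrepancy in
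the muon anomalous magnetic moment. That discrepancy justified the range
$M_0<4$ TeV, $M_{1/2}<2$ TeV, and it removed the last undetectable points. The
measurement now agrees with the standard prediction \cite{WP25,FNAL}.

Later analyses of the model \cite{LF,BC2,Kowalska,Fowlie} also work within chosen
priors for the soft masses. They point to small singlet coupling $\lambda$
\cite{LF}, and a naturalness analysis with the measured Higgs mass favors the
focus point region \cite{Fowlie}. In the constrained minimal model (CMSSM), most
of the surviving parameter space lies on this branch and has a higgsino-like
lightest superpartner (LSP) \cite{Ellis}. A higgsino decouples from nuclei as the
gauginos become heavy, and recoil experiments give only lower limits on their
masses \cite{Martin}. A guarantee of detection needs an upper limit. For
$A_0=0$, the Higgs mass provides one at $\tan\beta=20$ and $40$, but at
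$\tan\beta=5$ the allowed CMSSM strip runs past the edge of the scan at
$M_{1/2}=10$ TeV \cite{Ellis}.

First we show that in NmSuGra this strip ends, and we locate the endpoint in
closed form for both signs of $\mu$. Heavy gauginos force a heavy second Higgs
doublet. With light higgsinos, that requires a large singlet self-coupling
$\kappa$, which reaches a Landau pole below the unification scale.

Next we turn the endpoint into a lower bound on the direct detection rate. It
holds for higgsinos that form all of the dark matter and for lighter ones that
form only a part. On the higgsino branch, this replaces the scan of
Ref.~\cite{BC} by an analytic bound and removes the condition on the muon. We do
not treat the branches with a bino-like LSP.

\section{The NmSuGra model}

We follow the conventions of Ref.~\cite{review}, with real parameters and
\begin{equation}
W=W_Y+\lambda\hat S\,\hat H_u\cdot\hat H_d+\frac{\kappa}{3}\hat S^3 .
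\end{equation}
At the unification scale $M_G$ the gaugino masses equal $M\equiv M_{1/2}>0$, all
trilinear terms equal $A_0$, and all scalar masses except $m_S$ equal $M_0$. We
take $\lambda>0$ and write $s=\langle S\rangle$, $\mu=\lambda s$,
$n={\rm sign}(\mu)$, $v=174$ GeV and $T=2/\sin2\beta=\tan\beta+\cot\beta$.

Dropping terms of order $v^2$, the tree-level minimization conditions at a scale
$Q$ are
\begin{align}
&m_{H_u}^2=M_A^2\cos^2\beta-\mu^2,\quad
 m_{H_d}^2=M_A^2\sin^2\beta-\mu^2,\label{min1}\\
&M_A^2=T\mu B>0,\qquad B=A_\lambda+\kappa s,\label{min2}\\
&m_S^2=(a-2)\kappa^2s^2,\qquad a\equiv-A_\kappa/(\kappa s).\label{min3}
\end{align}
The singlet pseudoscalar has mass squared $3a\kappa^2s^2$, and the singlet scalar
has $M_S^2=(4-a)\kappa^2s^2$. The potential relative to $S=0$ is
$(a/3-1)\kappa^2s^4$. We impose the usual requirements of stability along the
singlet axis and of perturbativity,
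\begin{equation}
0\le a\le3,\qquad 0<\kappa^2(M_G)\le4\pi .\label{cond}
\end{equation}

Several ingredients of our argument are known. Hugonie, B\'elanger and Pukhov
\cite{HBP} used $\kappa s=B-A_\lambda$ and the sign condition on $A_\kappa$ in a
version with free $A_\kappa$. They found examples in which a tachyon appears
before the higgsino becomes the LSP. Betre, El Hedri and Walker \cite{Betre}
used unitarity and the relic density to constrain the Higgs, higgsino and
singlino masses without universality. The solution of the top sector goes back
to Ref.~\cite{IL}. The new step is to combine such relations into an upper bound
on $M_{1/2}/|\mu|$.

We work in the range
\begin{equation}
3\le\tan\beta\le20,\qquad\lambda\le0.1,\label{range}
\end{equation}
and choose $Q=\max(M_A,2\ {\rm TeV})$, assuming only that $Q\le10^5$ TeV. We use
one-loop evolution, neglect the bottom and tau Yukawa couplings, and drop terms
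of relative order $\lambda^2$. We keep $\kappa$ exactly. We also keep
$\lambda^2m_S^2$, which is not small because $s=\mu/\lambda$. The inequalities
below are derived within these approximations. The omitted effects are estimated
at the end of the next section.

Let $u=\ln(M_G^2/Q'^2)/16\pi^2$ run from $0$ to its value $U$ at $Q'=Q$, and let
a dot denote $d/du$. With $x=g_G^2u$ and $b_j=(33/5,1,-3)$, we have
$g_j^2=g_G^2/(1+b_jx)$ and $M_j=M/(1+b_jx)$. Introduce $C^t_j=(13/15,3,16/3)$,
$C^\lambda_j=(3/5,3,0)$ and, for $i=t,\lambda$,
\begin{align}
H_i&=\sum_j\frac{C^i_j\,x}{1+b_jx},\qquad \gamma_i=\sum_jC^i_jg_j^2,\nonumber\\
G_i&=\sum_j\frac{C^i_j}{b_j}\Big[1-\frac1{(1+b_jx)^2}\Big].
\end{align}
Write $y_t,y_\lambda,y_\kappa$ for the squared running couplings,
$\Sigma=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2$ and $X=\Sigma+A_t^2$. The evolution
equations \cite{review} become
\begin{align}
\dot y_t&=y_t(\gamma_t-6y_t),\qquad \dot y_\kappa=-6y_\kappa^2,\nonumber\\
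\dot y_\lambda&=y_\lambda(\gamma_\lambda-3y_t-2y_\kappa),\nonumber\\
\dot A_t&=-6y_tA_t-M\dot H_t,\qquad \dot A_\kappa=-6y_\kappa A_\kappa,\nonumber\\
\dot A_\lambda&=-3y_tA_t-2y_\kappa A_\kappa-M\dot H_\lambda,\nonumber\\
\dot\Sigma&=-6y_tX-y_\lambda m_S^2+M^2\dot G_t,\nonumber\\
\dot m_{H_d}^2&=-y_\lambda m_S^2+\tfrac12M^2\dot G_\lambda,\nonumber\\
\dot m_{H_u}^2&=\dot m_{H_d}^2-3y_tX,\nonumber\\
\dot m_S^2&=-2y_\kappa(3m_S^2+A_\kappa^2).\label{rge}
\end{align}
In particular $1/\kappa^2=1/\kappa^2(M_G)+6U$, so
\begin{equation}
|\kappa|\le\kappa_{\max}=(6U+1/4\pi)^{-1/2}.
\end{equation}

Only one numerical integral is needed. With
$E(x)=\prod_j(1+b_jx)^{C^t_j/b_j}$, define at the scale $Q$
\begin{align}
R&=xE(x)\Big/\!\int_0^xE,\qquad \rho=6h_t^2U/R,\nonumber\\
c&=RH_t-(R-1)^2-\tfrac32G_\lambda,\nonumber\\
q&=2|\cos2\beta|/\rho-3\sin^2\beta,\qquad p=T\max(q,0),\nonumber\\
\eta&=\tfrac23(R-1)-H_\lambda,\qquad
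 \zeta=H_\lambda-\tfrac12\rho(R-1),\nonumber\\
\alpha^2&=(\tfrac23-\tfrac12\rho)^2/(1-\rho)+\eta^2/c ,\label{coef}
\end{align}
where $h_t$ is the top Yukawa coupling. Also set $c_-=c$ and
$c_+=c+(1-\rho)(R-1)^2$. Table~\ref{tab1} lists the inputs. Throughout our range,
$c>0$, $\rho<3/4$ and $U<0.38$.

\begin{table}[t]
\caption{\label{tab1}Inputs and derived coefficients. The inputs are approximate
values evolved from the standard model couplings of Ref.~\cite{Buttazzo}, for
$m_t=172.5$ GeV and higgsinos at 1.1 TeV. The scale $M_G$ is defined by
$g_1=g_2$, and $h_t$ is lowered by 1.5\% to allow for scheme conversion and
thresholds. $R$ follows from Simpson's rule.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$Q$/TeV&$U$&$x$&$h_t\sin\beta$&$R$&$\rho\sin^2\beta$&$c$&$\kappa_{\max}$\\ \hline
2&0.370&0.176&0.815&2.41&0.611&2.70&0.660\\
20&0.333&0.150&0.740&2.070&0.528&1.61&0.694\\
35&0.324&0.145&0.727&2.013&0.510&1.45&0.703\\
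60&0.315&0.139&0.715&1.949&0.495&1.28&0.713\\
$10^5$&0.198&0.076&0.580&1.420&0.281&0.24&0.889
\end{tabular}
\end{ruledtabular}
\end{table}

Our first result concerns $r=M_{1/2}/|\mu|$ and holds whatever the LSP is. Every
solution with $\kappa>0$ satisfies
\begin{align}
c_nr^2&\le p\,(\kappa/\lambda+|\zeta|r)+16,\nonumber\\
M_A^2&\le T\mu^2(\kappa/\lambda+|\zeta|r).\label{pos}
\end{align}
Every solution with $\kappa<0$ satisfies
\begin{equation}
\sqrt c\,r\le z_0,\qquad M_A^2\le T\alpha z_0\mu^2,\label{neg}
\end{equation}
where $z_0$ is the positive root of $z^2=p\alpha z+16$. The derivation has three
steps.

\emph{The doublet mass.} Let $Y$, $J$, $I$ and $N$ be the integrals from $0$ to
$u$ of $y_t$, $y_tA_t$, $y_tX$ and $y_\lambda m_S^2$, respectively. Put
$\bar A=A_0-H_tM$. Then $A_t=\bar A-6J$, and
\begin{align}
\dot J+6y_tJ&=y_t\bar A,\nonumber\\
\dot I+6y_tI&=y_t\,(3M_0^2+G_tM^2+A_t^2-N).
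\end{align}
The first equation of (\ref{rge}) gives $y_te^{6Y}\propto E$, and hence
$\rho=1-e^{-6Y(U)}$. Denote by $\langle f\rangle$ the average of $f$ over the
flow with weight $E$. The solutions are
\begin{align}
J(U)&=\tfrac16\rho\,\langle\bar A\rangle,\nonumber\\
I(U)&=\tfrac16\rho\,\langle3M_0^2+G_tM^2+A_t^2-N\rangle.\label{sol}
\end{align}
Integrating $d(e^{6Y}J^2)/du=\frac16y_te^{6Y}(\bar A^2-A_t^2)$ gives
\begin{equation}
\langle A_t^2\rangle=\langle\bar A^2\rangle-\rho\langle\bar A\rangle^2 .
\end{equation}
The identities $d(xE)/dx=E(1+H_t)$ and $d(xEH_t)/dx=E(G_t+H_t^2)$ give
$\langle H_t\rangle=R-1$ and $\langle G_t+H_t^2\rangle=RH_t(U)$. Therefore
\begin{align}
\langle G_tM^2+A_t^2\rangle&=(c+\tfrac32G_\lambda)M^2+(1-\rho)D^2,\nonumber\\
D&\equiv\langle\bar A\rangle=A_0-(R-1)M .
\end{align}
Equation (\ref{min1}) fixes the remaining quantities in (\ref{sol}):
\begin{align}
3I(U)&=m_{H_d}^2-m_{H_u}^2=M_A^2|\cos2\beta|,\nonumber\\
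M_0^2&=M_A^2\sin^2\beta-\mu^2-\tfrac12G_\lambda M^2+N(U).\label{M0}
\end{align}
Substituting, and defining $Z^2=cM^2+(1-\rho)D^2$, we obtain
\begin{equation}
qM_A^2=Z^2-3\mu^2+3N(U)-\langle N\rangle.\label{master}
\end{equation}

\emph{The singlet soft mass.} A large negative $m_S^2$ could offset $Z^2$ in
(\ref{master}), so we must bound it. Equations (\ref{rge}) give
$d(m_S^2/y_\kappa)/du=-2A_\kappa^2\le0$. Together with (\ref{min3}) and $a\ge0$,
this implies $m_S^2\ge-2s^2y_\kappa$ along the whole flow. Since
$\gamma_\lambda>0$, we also have
\begin{equation}
y_\lambda(u)\le\frac{\lambda^2}{\sqrt{1-\rho}}
\exp\Big(2\int_u^Uy_\kappa\Big).
\end{equation}
The combination $3N(U)-\langle N\rangle$ is an integral of $y_\lambda m_S^2$ with
a weight between 2 and 3. Using
$\exp(6\int_0^Uy_\kappa)=1+6\kappa^2(M_G)U\le1+24\pi U$, we find
\begin{align}
3N(U)-\langle N\rangle&\ge-6s^2\int_0^Uy_\lambda y_\kappa\nonumber\\
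&\ge-3\mu^2\,\frac{(1+24\pi U)^{1/3}-1}{\sqrt{1-\rho}} .
\end{align}
This exceeds $-13\mu^2$ for $\rho<3/4$ and $U<0.38$. Hence
\begin{equation}
Z^2\le qM_A^2+16\mu^2 .\label{lower}
\end{equation}

\emph{The bilinear term.} The coupling $\kappa$ cancels from the evolution of
$\ell=A_\lambda-A_\kappa/3$. At the scale $Q$,
\begin{align}
\ell&=\tfrac23A_0-3J(U)-H_\lambda M\nonumber\\
&=(\tfrac23-\tfrac12\rho)A_0-\zeta M
 =(\tfrac23-\tfrac12\rho)D+\eta M .
\end{align}
The last form and the Cauchy--Schwarz inequality give $|\ell|\le\alpha Z$.
Equation (\ref{min2}) now reads
\begin{equation}
\frac{M_A^2}{T|\mu|}=|B|=\Big(1-\frac a3\Big)\frac\kappa\lambda|\mu|+n\ell .
\label{B}
\end{equation}

Suppose that $\kappa>0$. Then $a\ge0$ means $nA_\kappa\le0$. Since $A_\kappa$
keeps its sign under evolution, universality gives $nA_0\le0$. Thus
$n\ell\le|\zeta|M$, and (\ref{B}) yields the second line of (\ref{pos}). For
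$\mu>0$ we also have $|D|\ge(R-1)M$, so $Z^2\ge c_nM^2$ for either sign.
Inserting both facts in (\ref{lower}) gives the first line.

Suppose instead that $\kappa<0$. The first term of (\ref{B}) is then not
positive, so $M_A^2\le T|\mu|\alpha Z$. Inserting this in (\ref{lower}) gives
$Z\le z_0|\mu|$, and (\ref{neg}) follows.

For small $\lambda$ the weaker of the two cases is $\kappa>0$, with leading term
\begin{equation}
M_{1/2}\lesssim|\mu|\sqrt{\frac{q\,\kappa_{\max}}{c_n}\,\frac T\lambda}.
\label{lead}
\end{equation}
The numerical factor is $\sqrt{q\kappa_{\max}/c_+}=0.55$ for $\tan\beta=10$ and
$Q=35$ TeV. At fixed $Q$ it cannot be lowered as $\lambda\to0$. To see this, take
$\kappa=\kappa_{\max}$, with $A_0\to0^-$ for $\mu>0$ or $D=0$ for $\mu<0$. Then
$a\to0$ and $\ell/\kappa s\to0$, so (\ref{master}) and (\ref{B}) turn
(\ref{lead}) into an equality, while (\ref{M0}) gives $M_0^2>0$. In the CMSSM,
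$B$ is a free parameter and no such limit arises.

It remains to fix $Q$. Take $|\mu|\le1.1$ TeV and $\lambda\ge0.01$. For all
$Q\le10^5$ TeV we have $q<4.2$, $c\ge0.24$, $\kappa_{\max}<0.89$, $|\zeta|<0.21$
and $\alpha<0.69$. Equations (\ref{pos}) and (\ref{neg}) then give $M_A<58$ TeV,
far below the assumed ceiling. For $Q\le60$ TeV we may use
\begin{equation}
q\le1.02,\quad c\ge1.28,\quad|\zeta|\le0.2,\quad\alpha\le0.66 .\label{window}
\end{equation}
The bounds grow with $Q$. The 60 TeV row of Table~\ref{tab1} therefore gives a
valid limit on $M_A$, which selects the row to be used for each $\tan\beta$ and
$\lambda$. Table~\ref{tab2} shows the larger of the two resulting bounds on $r$,
with $|\zeta|=0.2$ and $\alpha=0.66$.

\section{Detectability of NmSuGra}

We now take the LSP to be higgsino-like. By this we mean that $|\mu|$ lies below
$M_1$ and $|2\kappa s|$, with gaps large enough to treat the mixing to order
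$v^2$. Write its mass as $|\mu|-\Delta$, where $\mu$ is evaluated at vanishing
Higgs field and $\Delta\propto v^2$.

The coupling to the light Higgs boson is the derivative of this mass with respect
to the Higgs field \cite{CHPR}, and has magnitude $\sqrt2\Delta/v$. Singlet
exchange at zero momentum transfer is included by letting $s$ adjust to that
field. The spin-independent cross section is then
\begin{equation}
\sigma_{SI}=\frac{f_N^2m_N^4\Delta^2}{\pi v^4m_h^4}
=3.86\times10^{-47}\,{\rm cm}^2\Big(\frac\Delta{\rm GeV}\Big)^2,\label{sigma}
\end{equation}
for $f_N=0.30$ and $m_h=125.1$ GeV. We neglect squark and heavy doublet exchange,
and corrections quadratic in the singlet admixture of the light Higgs boson.

Our second result is that, with $s_{2\beta}=\sin2\beta$,
\begin{align}
|\mu|\Delta\ge{}&(1+ns_{2\beta})\frac{v^2}4
\Big[\frac{g'^2}{0.53r-1}+\frac{g_2^2}{0.88r-1}\Big]\nonumber\\
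&-\frac{\lambda^2v^2}2\Big[\frac{1-ns_{2\beta}}2+s_{2\beta}^2\Big].
\label{floor}
\end{align}
The second line is the most that the singlet sector can cancel.

To derive it, consider the higgsino combination with mass eigenvalue $+|\mu|$.
Second-order perturbation theory in the neutralino mass matrix \cite{review}
lowers its mass by
\begin{align}
\Delta_+={}&(1+ns_{2\beta})\frac{v^2}4
\Big[\frac{g'^2}{M_1-|\mu|}+\frac{g_2^2}{M_2-|\mu|}\Big]\nonumber\\
&+\frac{\lambda^2v^2}2
\Big[\frac{1-ns_{2\beta}}{2\kappa s-|\mu|}+\frac{w|\mu|}{M_S^2}\Big],\label{Dp}\\
w={}&2-s_{2\beta}\big(|B/\mu|+\kappa/\lambda\big).\nonumber
\end{align}
The first line agrees with Ref.~\cite{Martin}. The last term is the shift of
$|\mu|$ itself: the potential contains
$v^2[\lambda^2S^2-s_{2\beta}\lambda S(A_\lambda+\kappa S)]$ and has curvature
$2M_S^2$ in $S$. The LSP is no heavier than this state, so $\Delta\ge\Delta_+$.

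For $Q\le60$ TeV we have $M_1\le0.53M$ and $M_2\le0.88M$, which gives the first
line of (\ref{floor}). The singlino denominator is either positive or below
$-2|\mu|$, which gives the first singlet term.

For the last term put $k=|\kappa|/\lambda$. Then $k>1/2$, $M_S^2\ge k^2\mu^2$ and
$T\ge10/3$. If $\kappa<0$, Eq.~(\ref{neg}) gives $|B/\mu|\le l\equiv\alpha z_0$,
and (\ref{window}) gives $l^2\le0.45Tl+7$. This forces $l<T+1/2$, so
$w\ge2-2(l-k)/T>0$. If $\kappa>0$, Eqs.~(\ref{pos}) and (\ref{window}) give
\begin{align}
r&\le0.16T+0.9\sqrt{Tk}+3.6\nonumber\\
&\le0.61T+0.45k+3.6 .
\end{align}
Hence $w\ge2-2(2k+0.2r)/T\ge1.3-4.2k/T$. Whenever $w$ is negative,
\begin{equation}
\frac{w\mu^2}{M_S^2}\ge\frac{1.3-4.2k/T}{k^2}
\ge-\frac{3.4}{T^2}>-s_{2\beta}^2 ,
\end{equation}
where we minimized over $k$. This completes the derivation of (\ref{floor}).

For standard freeze-out away from $s$-channel resonances, a higgsino makes up the
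fraction $\xi\simeq(|\mu|/1.1\ {\rm TeV})^2$ of the dark matter
\cite{ADG,Martin}. Recoil experiments measure
$\xi\sigma_{SI}\propto(\mu\Delta)^2$. The right-hand side of (\ref{floor})
depends on the masses only through $r$, so the bound on $r$ gives \emph{one floor
for all} $|\mu|\le1.1$ TeV. A larger abundance only raises it. At small $\lambda$
and fixed $Q$, it scales as $\lambda/T$. Table~\ref{tab2} gives its values for
$g_2^2v^2/4=2950$ GeV$^2$ and $g'^2v^2/4=1020$ GeV$^2$, as appropriate near $Q$.

\begin{table}[t]
\caption{\label{tab2}Upper bound on $r=M_{1/2}/|\mu|$ and tree-level lower bound
on $\xi\sigma_{SI}$, in units of $10^{-48}\,{\rm cm}^2$, for $|\mu|\le1.1$ TeV.
The third column gives the row of Table~\ref{tab1} that is used.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&&&\multicolumn{2}{c}{$\mu>0$}&\multicolumn{2}{c}{$\mu<0$}\\
$\tan\beta$&$\lambda$&$Q$/TeV&$r$&$\xi\sigma_{SI}$&$r$&$\xi\sigma_{SI}$\\ \hline
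5&0.01&35&11.2&17&13.0&2.4\\
5&0.03&20&6.0&81&7.0&10\\
5&0.1&20&4.1&230&4.7&24\\
10&0.01&35&18.2&4.5&21.1&1.4\\
10&0.03&20&9.6&18&11.1&5.8\\
10&0.1&20&5.9&58&6.9&14\\
20&0.01&60&30.4&1.2&35.6&0.6\\
20&0.03&35&16.0&4.8&18.7&2.2\\
20&0.1&20&9.1&15&9.8&7.4
\end{tabular}
\end{ruledtabular}
\end{table}

We take the experimental thresholds from Ref.~\cite{Martin}. In the units of
Table~\ref{tab2}, the LUX-ZEPLIN (LZ) limit \cite{LZ} is about $30\,m_\chi$/TeV.
The neutrino fog for discovery \cite{OHare} begins at $5\,m_\chi$/TeV, and the fog
for exclusion is three times lower. The hardest case is thus $m_\chi=1.1$ TeV,
where the three thresholds are 33, 5.5 and 1.8.

For $\mu>0$, LZ already excludes the whole higgsino branch at
$(\tan\beta,\lambda)=(5,0.03)$, $(5,0.1)$ and $(10,0.1)$. For $\mu>0$,
$\tan\beta\le10$ and $0.01\le\lambda\le0.1$, the floor exceeds 4. That is twice
the exclusion fog and about one eighth of the present limit. For $\tan\beta\le10$
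and $0.03\le\lambda\le0.1$, the branch lies above the discovery fog for both
signs of $\mu$. Lighter higgsinos are easier to reach, because the thresholds
fall with the mass while the floor does not. At $m_\chi=300$ GeV every entry of
the table is above the exclusion fog.

The mass bounds also apply when the singlino lies just below the higgsinos and
coannihilates with them. In that case $\kappa/\lambda<1/2$ in (\ref{pos}), and
the dependence on $\lambda$ disappears. For $|\mu|\le1.1$ TeV we find $r<3.9$,
$5.6$ and $9.1$ at $\tan\beta=5$, $10$ and $20$, however small $\lambda$ is. We
claim no scattering floor there.

We close with the omitted effects. These are estimates and not part of the
derivation. The bottom and tau couplings have
$\int(3y_b+y_\tau)\,du\simeq1.1\times10^{-4}\tan^2\beta$. They lower $M_A^2$ by
roughly $2/\rho$ times this fraction, or $(\tan\beta/50)^2$. This relaxes the
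bound on $r$ by about 2\% at $\tan\beta=10$ and 9\% at $\tan\beta=20$. The
argument fails near $\tan\beta=50$, where $M_A$ can be small.

The dropped singlet terms are controlled by $\int y_\lambda\,du\simeq0.5\lambda^2$.
Their effect on $A_\kappa$ is enhanced near the Landau pole, where it moves the
boundary $A_0=0$ by about $6\lambda^2M$. The most sensitive input is $h_t$: a
change of 1\% moves the bound on $r$ by 4--5\%.

Two comparisons with full numerical calculations are available. For $A_0=0$,
$M_{1/2}=9$ TeV and large $\tan\beta$, Eqs.~(\ref{M0}) and (\ref{master}) with
the 20 TeV row put the CMSSM strip at $M_0\simeq13.5$ TeV. Ref.~\cite{Ellis}
finds about 17 TeV, and heavier scalars would tighten our bound. For
$\tan\beta=2$, $\mu=-1.1$ TeV and $M_1=M_2/1.8=2.2$ TeV, Eq.~(\ref{sigma}) with
the first line of (\ref{Dp}) gives $5.9\times10^{-48}\,{\rm cm}^2$.
Ref.~\cite{Martin} places this point at the discovery fog,
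$5.5\times10^{-48}\,{\rm cm}^2$.

Electroweak loops add an amplitude that nearly cancels for a pure higgsino. Its
central value has the same sign as Higgs exchange, but its uncertainty allows a
cross section of up to about $10^{-48}\,{\rm cm}^2$ \cite{ChenHill}. The most
destructive choice would lower the entries 58, 18 and 4.5 to about 44, 10 and
1.3. Statements about entries near the fog are subject to this uncertainty.

\section{Conclusions}

In NmSuGra the higgsino mass limits the gaugino masses. Within the stated
one-loop approximations we derived this limit, Eqs.~(\ref{pos}) and (\ref{neg}),
and showed that its leading term is attained at small $\lambda$. It takes over
the role of the muon anomaly in confining the higgsino branch, and it implies a
floor on the recoil signal. For positive $\mu$, $3\le\tan\beta\le10$ and
$0.01\le\lambda\le0.1$, the tree-level floor is either above the LZ limit or
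within an order of magnitude of it.

This is not a guarantee for the entire model. We have not treated $\lambda>0.1$
or $\tan\beta>20$, and the floor enters the neutrino fog when $\lambda/\tan\beta$
falls below a few times $10^{-3}$. The bino-like branches need other arguments,
and stop coannihilation is known to lie below the fog in the CMSSM \cite{Ellis}.

\end{document}
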